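# Explicit sharp bounds on survivor-complier effects, with ordered instruments and continuous treatments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kennedy, Harris and Keele (2019) bounded the survivor-complier effect of a binary treatment that is defined only after selection, using a binary instrument. Their bounds are not sharp, and can be vacuous when the data determine the sign of the effect. We derive explicit sharp bounds for arbitrary covariates, any integrable outcome, and a treatment that may be discrete, continuous or mixed. Under the restrictions their derivation uses, the result holds for every finite ordered instrument. Under unit-level exclusion, it holds for a binary instrument with any treatment, and for every finite ordered instrument with a continuous treatment and a strict first stage. A counterexample shows that it cannot hold in all remaining cases. For a binary instrument and a continuous outcome, we also construct an efficient root-$n$ estimator that needs no margin condition.

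## 1 Introduction

### 1.1 Selection on Treatment

Kennedy, Harris and Keele (2019), henceforth KHK, asked whether prompt transfer to an intensive care unit (ICU) reduces mortality. Their instrument was bed availability. Waiting time exists only for admitted patients, and bed availability also affects admission. They therefore studied patients who would be admitted in any case, but whose waiting time responds to the instrument.

Their Theorem 1 bounds the size of this group and an intention-to-treat effect separately. Their Theorem 2 divides one interval by the other. Their Theorem 3 gives root-$n$ inference, provided certain regression functions do not tie and are rarely close to tying. (Theorem numbers refer to the arXiv version.)

This leaves three problems. The two quantities cannot in general reach their extremes together, so the ratio bounds are too wide. Waiting time and bed availability both have to be dichotomized. Finally, inference depends on the conditions about ties.

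### 1.2 Earlier Work

Trimming bounds go back to Horowitz and Manski (1995), Zhang and Rubin (2003) and Lee (2009). Kitagawa (2021) and Kwon and Roth (2024) use the overlap of outcome distributions to limit how many units an instrument leaves unaffected.

The closest work gives general characterizations by optimization. Bai et al. (2024) describe identified sets for principal-stratum effects by linear systems, with finitely many treatment levels and a partition of continuous outcomes. Semenova, Khandamiryan and Korobka (2026) express a sharp endpoint as the root of an average of conditional programs, when the stratum share is bounded away from zero. For their general class they obtain the efficient influence function with finite outcomes. They also treat continuous outcomes in a sample selection model without monotonicity. The binary-treatment problem of KHK under unit-level exclusion falls within these frameworks. The reduction of a ratio to a root is due to Dinkelbach (1967), and is also used by Ji, Lei and Spector (2023). We claim no novelty for that step.

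Levis et al. (2023) and Ben-Michael (2025) estimate covariate-adjusted bounds under margin conditions or after smoothing. Ji, Lei and Spector (2023) use weak duality to obtain valid, possibly conservative, inference.

### 1.3 An Ordered Trimming Approach

We solve the conditional problem explicitly, including for continuous treatments and for shares that may approach zero. The always-selected units turn out to be restricted only by a nested family of capacity constraints. Intermediate instrument values enter these through a queueing recursion like that of Lindley (1952). A version of the greedy argument of Edmonds (1970) then gives a single extremal population. The dual problem is an isotonic quantile regression, whose curvature removes the need for a margin condition. To our knowledge these results are new.

Section 2 sets up the problem. Section 3 gives the bounds, a sensitivity analysis and the estimator. Section 4 works through examples, and Section 5 describes what remains open. Proofs are in the Appendix.

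## 2 Notation, Causal Estimand, & Identification

### 2.1 Notation

We observe independent copies of $(X,Z,S,SA,SY)\sim\mathbb P$. The covariates $X$ lie in a standard Borel space, the instrument is $Z\in\{0,\dots,K\}$, and $S$ indicates selection. The treatment $A$ and outcome $Y$ are real and defined when $S=1$. Superscripts denote potential values under $Z=z$. Let
$$\nu_z(B)=\mathbb P\{S=1,\ (A,Y)\in B\mid X,Z=z\},\qquad \lambda_z=\nu_z(\mathbb R^2),\qquad L_z(a)=\nu_z(A\le a).$$
Dependence on $X$ is suppressed, and conditional statements hold for almost every $X$. We assume $\mathbb E\int(|a|+|y|)\,d\nu_z<\infty$. The largest measure below both $\nu$ and $\nu'$ is $\nu\wedge\nu'$, and $(\nu-\nu')_+=\nu-\nu\wedge\nu'$.

### 2.2 Causal Estimand

Under monotonicity, the always-selected are the units with $S^0=1$. Define
$$\alpha=\mathbb E\{S^0(A^K-A^0)\},\qquad \tau=\mathbb E\{S^0(Y^K-Y^0)\},\qquad \psi=\tau/\alpha .$$
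For a binary treatment, $\alpha$ is the survivor-complier proportion. Under exclusion, $\psi$ is then the survivor-complier average treatment effect (KHK, Proposition 2). For a general treatment, $\psi$ is the average causal response of Angrist and Imbens (1995) among the always-selected.

### 2.3 Identification Conditions

**Assumption 1** (Consistency). $S=S^Z$, and $(A,Y)=(A^Z,Y^Z)$ when $S=1$.

**Assumption 2** (Positivity). $\pi_z=\mathbb P(Z=z\mid X)>0$ for each $z$.

**Assumption 3** (Instrumentation). $\alpha>0$.

**Assumption 4** (Unconfoundedness). For each $z$, $Z$ is independent of $(S^z,S^zA^z,S^zY^z)$ given $X$.

**Assumption 5** (Exclusion). If $S^z=S^{z'}=1$ and $A^z=A^{z'}$, then $Y^z=Y^{z'}$.

**Assumption 6** (Monotonicity). If $z<z'$ and $S^z=1$, then $S^{z'}=1$ and $A^z\le A^{z'}$.

Model $\mathcal M_0$ consists of Assumptions 1, 2, 4 and 6. Model $\mathcal M_1$ adds Assumption 5. Assumption 3 is imposed only when we form $\psi$. A law of the potential variables is *compatible* if it satisfies the model and reproduces $\mathbb P$.

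We treat both models because exclusion can be read in two ways. KHK display a mean version and use it only to equate their causal effect with the ratio $\psi$. Their Theorem 2 is thus a bound on $\psi$ in $\mathcal M_0$. In words, they assume that the instrument has no direct effect, which gives $\mathcal M_1$.

The only unknown in $\alpha$ and $\tau$ is the measure
$$Q(B)=\mathbb P\{S^0=1,\ (A^K,Y^K)\in B\mid X\}.$$
To describe its possible values, define
$$c_0=L_0,\qquad c_z(a)=\inf_{b\le a}\{c_{z-1}(b)+L_z(a)-L_z(b)\}.\tag{1}$$

**Proposition 1.** *The distribution $\mathbb P$ is compatible with $\mathcal M_0$ if and only if $\nu_z(A>a)$ is nondecreasing in $z$ for every $a$. In that case, $Q$ arises from a compatible law if and only if*
$$Q\le\nu_K,\qquad Q(\mathbb R^2)=\lambda_0,\qquad Q(A\le a)\le c_K(a)\ \text{ for all }a.$$

The recursion tracks how many always-selected units can remain at or below $a$ as the instrument increases. For a binary treatment, $c_K(0)=\min_z\nu_z(A=0)$. The units that are not always-selected must also move monotonically, but this places no further restriction on $Q$.

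## 3 Bounds, Sensitivity Analysis, & Estimation

### 3.1 Bounds

We consider three settings.

- **(a)** Model $\mathcal M_0$, with any $K$ and any treatment.
- **(b)** Model $\mathcal M_1$, with any $K$. The treatment has no atoms under any $\nu_z$, and $\nu_z(A>a)>\nu_{z-1}(A>a)$ for $\nu_{z-1}$-almost all $a$ and each $z\ge1$.
- **(c)** Model $\mathcal M_1$, with $K=1$ and any treatment.

In (a) and (b), let
$$\rho(B)=\inf_{b\in\mathbb R}\{c_K(b)+\nu_K(B,\,A>b)\}.\tag{2}$$
In (c), let
$$\rho(B)=\inf_{b\in\mathbb R}\{\nu_0(A<b)+(\nu_0\wedge\nu_1)(B,\,A=b)+\nu_1(B,\,A>b)\}.\tag{3}$$

**Theorem 1.** *In each setting, suppose $\mathbb P$ is compatible with the model. Every compatible law satisfies $Q(B)\le\rho(B)$ for all $B$. For every Borel function $g(x,a,y)$ there is a single $Q_g\le\nu_K$ of mass $\lambda_0$ with*
$$Q_g(g>v)=\rho(g>v)\quad\text{for all }v.$$
*In (a), and in (c) with a discrete treatment, $Q_g$ arises from a compatible law. In the other cases, for each $\eta\in(0,1)$ some compatible law has $Q=(1-\eta)Q_g+\eta Q'$ with $Q'\le\nu_K$.*

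So the whole distribution of $g$ among the always-selected has an explicit sharp envelope. Integrating the envelope, define for integrable $g$
$$h(g)=\mathbb E\Big[\int_0^\infty\rho(g>v)\,dv-\int_{-\infty}^0\{\lambda_0-\rho(g>v)\}\,dv-\int g\,d\nu_0\Big].$$
Write $H(t)=h(y-ta)$, $\alpha_\ell=-h(-a)$ and $\alpha_u=h(a)$.

**Theorem 2.** *Under the conditions of Theorem 1, the identified set for $(\alpha,\tau)$ is convex, with closure*
$$\mathcal R=\{(\alpha,\tau):\ u\alpha+w\tau\le h(ua+wy)\text{ for all }u,w\in\mathbb R\}.$$
*If $\alpha_u>0$, the identified set for $\psi$ is an interval with endpoints*
$$\psi_\ell=\sup\{t:h(ta-y)\le0\},\qquad \psi_u=\inf\{t:H(t)\le0\}.$$
*Here $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$. If $\alpha_\ell>0$, then $\psi_u$ is the unique root of $H$, and both endpoints are attained whenever Theorem 1 gives exact attainment.*

We now specialize to the binary setting of KHK.

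**Corollary 1.** *Consider (c) with $A\in\{0,1\}$ and $\alpha_u>0$. Let $\theta=\nu_0(A=0)$, and let $M$ equal $\nu_0\wedge\nu_1$ on $\{A=0\}$ and $\nu_1-\nu_0$ on $\{A=1\}$. Then*
$$\rho(B)=\nu_0(B,A=1)+\theta\wedge M(B).$$
*If $Y$ is also binary, put*
$$p_y=\nu_0(0,y),\qquad f_y=\{p_y-\nu_1(0,y)\}_+,\qquad r_y=\nu_1(1,y)-\nu_0(1,y).$$
*Then $\alpha_\ell=\mathbb E(f_0+f_1)$ and $\alpha_u=\mathbb E\{\theta\wedge(r_0+r_1)\}$. Define*
$$\begin{aligned}\tau_u&=\mathbb E\{p_0\wedge(r_1-f_1)\},\\ \alpha^-&=\mathbb E[(f_0+f_1)\vee\{r_1\wedge(p_0+f_1)\}],\\ \alpha^+&=\mathbb E[\theta\wedge(r_0+r_1)\wedge\{r_1\vee(p_0+f_1)\}].\end{aligned}$$
*The sharp upper bound is $\psi_u=\tau_u/\alpha^-$ if $\tau_u>0$, and $\psi_u=\tau_u/\alpha^+$ otherwise, with $0/0=-1$. The lower bound is minus the upper bound computed for $1-Y$.*

It is natural to ask whether Theorem 1 holds in $\mathcal M_1$ for every instrument and treatment, perhaps with a different $\rho$. It does not.

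**Proposition 2.** *There is a distribution compatible with $\mathcal M_1$, with $K=3$, three treatment levels and a binary outcome, and there are sets $B\subset B'$, such that no compatible law maximizes both $Q(B)$ and $Q(B')$.*

### 3.2 Sensitivity Analysis

KHK vary their two sensitivity parameters over a rectangle, which can contain pairs that the data rule out. The region $\mathcal R$ is its sharp replacement. By convex duality, the largest $\tau$ in $\mathcal R$ at a given $\alpha\in[\alpha_\ell,\alpha_u]$ is $\inf_t\{H(t)+t\alpha\}$.

In the fully binary case of Corollary 1, $\mathcal R$ is a polygon with at most eight sides. It is given by $\alpha_\ell\le\alpha\le\alpha_u$, by
$$\tau\le\min\{\tau_u,\ \tau_u+\alpha-\alpha^-,\ \tau_u+\alpha^+-\alpha\},$$
and by the corresponding inequalities for $1-Y$.

### 3.3 Estimation & Inference

Let $K=1$, and consider the bounds in setting (a). In setting (b) the same bounds are sharp under exclusion. We treat $\psi_u$; changing the sign of $Y$ gives $\psi_\ell$.

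Let $\mathcal Q$ be the set of bounded measurable functions $q(a,x)$ that are nonincreasing in $a$. The Appendix shows that
$$H(t)=\inf_{q\in\mathcal Q}J(t,q),\qquad J(t,q)=\mathbb E\Big[\int(y-ta-q)_+\,d\nu_1-\int(y-ta-q)\,d\nu_0\Big].\tag{4}$$
Below, $c$ and $C$ are positive constants.

**Condition 1.** $A\in[0,1]$, $\pi_z\ge c$ and $\mathbb E(SY^2\mid X,Z)\le C$. For some finite measure $m$ on $[0,1]$, the treatment marginals of $\nu_0$ and $\nu_1$ have $m$-densities at most $C$. Also, $\nu_1$ has a density $p_1(a,y\mid x)\le C$ with respect to $m\times$ Lebesgue measure.

The measure $m$ may be counting measure, Lebesgue measure or a mixture. Write $p_0(a\mid x)$ for the treatment density under $\nu_0$, and $G(a,y\mid x)=\int_y^\infty p_1(a,v\mid x)\,dv$.

**Condition 2.** $\psi_u$ is finite and $J(\psi_u,\cdot)$ has a minimizer $q^*\in\mathcal Q$. We have $p_1(a,y\mid x)\ge c$ when $|y-\psi_ua-q^*(a,x)|\le c$. Finally,
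$$\alpha^*=\mathbb E\Big[\int a\,1(y-\psi_ua>q^*)\,d\nu_1-\int a\,d\nu_0\Big]>0.$$

This is the usual positive-density requirement of quantile regression. The next result gives primitive conditions for it.

**Proposition 3.** *Given Condition 1, Condition 2 holds if all of the following do:*

1. *$\alpha_\ell>0$ and $p_0\ge c$;*
2. *$\int y^2p_1\,dy\le C$, and $p_1$ is bounded below on each bounded range of $y$, uniformly in $(a,x)$;*
3. *$\nu_0(A\ge a)\le(1-c)\,\nu_1(A\ge a)$ for all $a$.*

These conditions do not restrict where the monotonicity constraint on $q$ binds. With a binary treatment they allow $\nu_0(A=0)=\nu_1(A=0)$ on a set of covariates of positive probability, which Condition 1 of KHK forbids.

The estimator uses an independent training sample. Cross-fitting (Chernozhukov et al., 2018) recovers the full sample in the usual way. From the training sample, obtain bounded estimates $\hat p_0$ and $\hat G$, an estimate $\hat\pi_z$ bounded away from zero, and a pilot value $\hat t$ for $\psi_u$, such as a plug-in root of $H$.

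Fix a constant $\bar q\ge\sup|q^*|$. For each $x$, let $\hat q(\cdot,x)$ be a measurably chosen minimizer of
$$\int\!\!\int_0^{q(a)}\{\hat p_0(a\mid x)-\hat G(a,v+\hat ta\mid x)\}\,dv\,m(da)$$
over nonincreasing $q$ with $|q|\le\bar q$. As in KHK, write
$$\phi_z(T)=\frac{1(Z=z)}{\pi_z}\{T-\mathbb E(T\mid X,Z=z)\}+\mathbb E(T\mid X,Z=z).$$
Let $\hat\phi_z$ be its version with nuisance functions fitted on the training sample, and let $\mathbb P_n$ average over the $n$ remaining observations. With $W=1(Y-\hat tA>\hat q)$, set
$$\hat\psi_u=\frac{\mathbb P_n[\hat\phi_1\{SW(Y-\hat q)\}-\hat\phi_0\{S(Y-\hat q)\}]}{\mathbb P_n\{\hat\phi_1(SWA)-\hat\phi_0(SA)\}}.$$

Let $\zeta_n$ be the sum of the $L_2$ errors of the four fitted regressions, with $\hat t$ and $\hat q$ held fixed. Using $L_2(\mathbb P_X\times m)$ norms, let
$$\delta_n=\|\hat p_0-p_0\|+\big\|\sup_y|\hat G-G|\big\|+|\hat t-\psi_u|.$$

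**Theorem 3.** *Suppose $\mathbb P$ is compatible with $\mathcal M_0$, Conditions 1–2 hold, and $\delta_n+\zeta_n+\|\hat\pi-\pi\|=o_{\mathbb P}(1)$. Then*
$$\hat\psi_u-\psi_u=\mathbb P_n\varphi/\alpha^*+O_{\mathbb P}\big(\delta_n^2+\zeta_n\|\hat\pi-\pi\|\big)+o_{\mathbb P}(n^{-1/2}),$$
*where*
$$\varphi=\phi_1\{S(Y-\psi_uA-q^*)_+\}-\phi_0\{S(Y-\psi_uA-q^*)\}.$$
*Moreover, $\varphi/\alpha^*$ is the nonparametric efficient influence function of $\psi_u$.*

In particular, nuisance errors of order $o_{\mathbb P}(n^{-1/4})$ give an asymptotically normal, efficient estimator. The remainder has no term for the probability of a near tie, unlike the fourth hypothesis of KHK's Theorem 3.

## 4 Examples

Treatment and outcome are binary throughout this section. Each measure is listed at $(a,y)=(0,0),(0,1),(1,0),(1,1)$.

**Example 1: a gain without exclusion.** Take no covariates, $\nu_0=(.1,.4,0,.1)$ and $\nu_1=(.1,.2,0,.4)$. KHK obtain $\alpha\in[.2,.3]$ and $\tau\in[0,.1]$, hence $\psi\in[0,1/2]$. But $Q$ is $\nu_1$ with mass $.1$ removed, and $\tau$ equals the mass removed from $(0,0)$. Removing mass $k$ from $(1,1)$ gives $\psi\le(.1-k)/(.3-k)$. The sharp interval is $[0,1/3]$ in both models.

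**Example 2: a gain from exclusion.** Let $X$ be binary with $\mathbb P(X=1)=2/3$. At $X=0$, take $\nu_0=(.2,.1,.1,.1)$ and $\nu_1=(.1,.2,.16,.16)$. At $X=1$, interchange the outcome labels. KHK's lower bound on $\alpha$ is zero and their bounds on $\tau$ have opposite signs, so their interval is vacuous. Corollary 1 gives $[-4/15,\,-1/18]$, which determines the sign.

**Example 3: a gain from a third instrument value.** Take $\nu_0=(.1,.1,0,0)$, $\nu_1=(0,0,.1,.1)$ and $\nu_2=(.1,.1,.1,.15)$. KHK's bounds for the two extreme values are vacuous. Here $c_2(0)=0$, so $\alpha=.2$, and the sharp interval in $\mathcal M_0$ is $[0,1/4]$.

**The ICU study.** In the setting of Corollary 1, the survivor-compliers' control outcomes always include the measure $(\nu_0-\nu_1)_+$ on $\{A=0\}$, whose expected mass is $\alpha_\ell$. Any two compatible control distributions therefore share a component of weight $\alpha_\ell/\alpha_u$. For $Y\in[0,1]$ this gives
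$$\psi_u-\psi_\ell\le2-\alpha_\ell/\alpha_u .$$
KHK report covariate-adjusted bounds of $0.01$ and $0.07$ on $\alpha$. Taken as population values, these imply a sharp width of at most $13/7$ in $\mathcal M_1$, so the reported interval $[-1,1]$ would not be sharp. We have not reanalyzed the data.

## 5 Discussion

Theorems 1 and 2 settle the sharpness question for a binary instrument, with or without exclusion, for every treatment and outcome type. They also allow bed counts and waiting times to be used without dichotomization.

Two limitations remain. First, we give no sharp formula in $\mathcal M_1$ when $K>1$ outside setting (b), and we do not treat continuous instruments. For finite $K$ the bounds of setting (a) remain valid, and Proposition 2 shows that a general sharp solution must take a different form.

Second, Theorem 3 needs a continuous outcome and a binary instrument, and it does not cover the extra gain from exclusion at treatment atoms. The formulas in Corollary 1 have kinks. For those bounds, the finite-outcome methods cited in Section 1.2 remain the relevant tools.

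## 7 Appendix

Set $A^z=-\infty$ when $S^z=0$. Then $A^z$ has conditional distribution function $F_z=1-\lambda_z+L_z$, and monotonicity says that $A^z$ is nondecreasing in $z$.

Given measures of equal mass, the *quantile construction* draws one uniform variable and takes that quantile of each treatment marginal. It then draws each outcome from its conditional law given treatment. Pointwise decreasing distribution functions yield increasing treatments.

In every construction, $Z$ is drawn independently of all potential variables given $X$. Kernels on standard Borel spaces have jointly measurable densities and disintegrations. The suprema and infima over treatment levels below can be restricted to rationals, endpoints and atoms, and the atoms are among the conditional quantiles of rational order. The constructions are therefore measurable in $X$.

### 7.1 Proof of Proposition 1

Monotonicity implies $F_z\le F_{z-1}$. Conversely, these inequalities give a compatible law by the quantile construction.

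*Necessity.* Let $V_z(a)=\mathbb P(S^0=1,A^z\le a\mid X)$, so that $V_0=c_0$. If $V_{z-1}\le c_{z-1}$, then for $b\le a$,
$$V_z(a)\le V_z(b)+L_z(a)-L_z(b)\le c_{z-1}(b)+L_z(a)-L_z(b).$$
Hence $V_z\le c_z$. The other two conditions on $Q$ are immediate.

*Sufficiency.* By (1), $c_z\le c_{z-1}$ and $L_z-c_z$ is nondecreasing. Start from $V_K(a)=Q(A\le a)$ and define backwards
$$V_{z-1}(a)=\sup_{b\ge a}\{V_z(b)-L_{z-1}(b)+L_{z-1}(a)\}.$$
Suppose that $V_z$ and $L_z-V_z$ are nondecreasing, $V_z\le c_z$, and $V_z$ has limits $0$ and $\lambda_0$. We check the same properties at $z-1$.

Taking $b=a$ gives $V_{z-1}\ge V_z$. The function $V_{z-1}$ is nondecreasing. Indeed, for $a<a'$, the terms with $b\le a'$ are at most $V_z(a')$, and the other terms increase with $a$. Next,
$$F_{z-1}(a)-V_{z-1}(a)=\inf_{b\ge a}\{F_{z-1}(b)-V_z(b)\}\ge F_z(a)-V_z(a),\tag{5}$$
and the infimum is nondecreasing in $a$. Finally, for $b\ge a$,
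$$V_z(b)\le c_{z-1}(b)\le c_{z-1}(a)+L_{z-1}(b)-L_{z-1}(a).$$
So $V_{z-1}\le c_{z-1}\le L_0$, which also gives the two limits.

Thus each $V_z$ is the distribution function of a submeasure of the treatment marginal of $\nu_z$, with mass $\lambda_0$. In particular $V_0=L_0$. Let $Q_K=Q$, and $Q_z=(dV_z/dL_z)\,\nu_z$ for $z<K$.

Form one group of mass $\lambda_0$ with marginals $Q_z$. Form a second group with marginals $\nu_z-Q_z$ plus unselected mass $1-\lambda_z$. Their treatment distribution functions are $V_z$ and $F_z-V_z$. Both are nonincreasing in $z$, the latter by (5). The quantile construction within each group gives a compatible law whose always-selected units are the first group. ∎

### 7.2 Proof of Theorem 1

Attach a label $e\in\{0,1\}$ to each point $(a,y)$, and call the resulting space $\Omega$. Order points lexicographically by $(a,e)$, and let $I_b=\{a<b\}\cup\{a=b,\ e=0\}$. Define a measure $N$ on $\Omega$ and capacities $\kappa$ as follows.

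- In (a) and (b), $N$ is $\nu_K$ placed on $e=0$, and $\kappa(b)=c_K(b)$.
- In (c), $N$ is $(\nu_1-\nu_0)_+$ on $e=0$ and $\nu_0\wedge\nu_1$ on $e=1$, and $\kappa(b)=\nu_0(A<b)$.

In both cases $\rho(B)=\inf_b\{\kappa(b)+N(B\setminus I_b)\}$. Letting $b\to\pm\infty$ shows that $\rho(B)\le\lambda_0\wedge N(B)$. Call $R\le N$ *admissible* if $R(I_b)\le\kappa(b)$ for all $b$.

**Lemma 1.** *An admissible $R$ satisfies $R(B)\le\rho(B)$. For every Borel $g$, some admissible kernel has mass $\rho(\Omega)$ and satisfies $R(g>v)=\rho(g>v)$ for all $v$.*

*Proof.* The first claim follows by splitting $B$ at $I_b$.

Now let $R$ be admissible and concentrated on $B$. Add to it the highest-ranked part of $N|_B-R$ of mass $\rho(B)-R(B)$, splitting proportionally at the cutoff. This is possible because $R(B)\le\rho(B)\le N(B)$. Call the result $R'$.

For each $b$, either nothing was added to $I_b$, or all of $N|_B$ outside $I_b$ has been used. In the second case,
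$$R'(I_b)=\rho(B)-N(B\setminus I_b)\le\kappa(b).$$
So $R'$ is admissible and $R'(B)=\rho(B)$.

Start from zero and apply this step to $\{g>v_1\},\dots,\{g>v_j\},\Omega$, where $v_1>\dots>v_j$. Later steps preserve earlier equalities, by the first claim. This proves the lemma for finitely many thresholds.

Let these finite sets increase to the rationals. The densities $dR/dN$ lie in $[0,1]$, so a subsequence converges weakly in $L_2(\mathbb P_X\otimes N)$. By Mazur's lemma, convex combinations of its tails converge strongly. Along a further subsequence, they converge in $L_1(N)$ for almost every $X$. The limit is admissible, has mass $\rho(\Omega)$, and gives equality at every rational $v$. Equality extends to all $v$ by limits from above, since $|\rho(B)-\rho(B')|\le N(B\triangle B')$. ∎

**Lemma 2.** *Let $U\le U'$ be random variables in $[-\infty,\infty)$, and let $D=\{b\in\mathbb R:\mathbb P(U\le b)=\mathbb P(U'\le b)\}$. There is a countable set $D_0$ such that, almost surely on $\{U<U'\}$, neither variable lies in $D\setminus D_0$.*

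*Proof.* For $b\in D$ we have $\mathbb P(U\le b<U')=0$. Using a countable dense subset of $D$, the open interval $(U,U')$ almost surely misses $D$. Let $D_0$ be the countable set of points of $D$ that are isolated from at least one side. A nonempty open interval with an endpoint in $D\setminus D_0$ meets $D$. ∎

**Setting (a).** By Proposition 1, the attainable $Q$ are exactly the admissible measures of mass $\lambda_0$. One exists, so $\rho(\Omega)=\lambda_0$. Lemma 1 completes the proof.

**Setting (b).** The upper bound follows from (a). Let $\Pi$ be a law in $\mathcal M_0$ that generates $Q_g$.

Apply the quantile construction to the full populations at $z-1$ and $z$, and let $\Gamma_z$ be the resulting transition kernel. A finite tie $A^{z-1}=A^z=b$ forces $F_{z-1}(b)=F_z(b)$, because both functions are continuous. By hypothesis this has probability zero. So $\Gamma_z$ strictly increases the treatment of almost every selected unit.

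Let $\Pi_j$ follow $\Pi$ through instrument value $j-1$, and follow $\Gamma_j,\dots,\Gamma_K$ afterwards. The mixture
$$\Pi_\eta=(1-\eta)\Pi+\frac\eta K\sum_{j=1}^K\Pi_j$$
is compatible with $\mathcal M_0$, and its $Q$ has the required form.

Fix $z$ and one of the groups $\{S^0=1\}$, $\{S^0=0\}$. Under $\Pi_j$ with $j\le z$, every selected unit moves strictly at step $z$. Under $\Pi$ and under $\Pi_j$ with $j>z$, the group's law of $A^{z-1}$ is the same as under $\Pi_z$. Hence, under $\Pi_\eta$, a set of finite values that is null for $A^{z-1}$ on the event $\{A^{z-1}<A^z\}$ is null for $A^{z-1}$ altogether.

By Lemma 2 and the absence of atoms, $A^{z-1}$ almost surely avoids the real points where the group's distribution functions at $z-1$ and $z$ agree. Now recouple each group by the quantile construction, keeping its marginals. This leaves $Q$ unchanged, and finite ties have probability zero. Assumption 5 therefore holds vacuously.

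**Setting (c), necessity.** Given a compatible law, place $(Q-\nu_0)_+$ on $e=0$ and $Q\wedge\nu_0$ on $e=1$. The resulting $R$ satisfies $R\le N$.

Let $T$ be the measure of always-selected units with $A^1=A^0$. Exclusion gives $T\le Q\wedge\nu_0$. Therefore
$$R(I_b)\le Q(A<b)+(Q-T)(A=b)\le\nu_0(A<b),$$
since every unit counted in the middle expression is always-selected with $A^0<b$. So $R$ is admissible with mass $\lambda_0$. This gives $Q\le\rho$ and $\rho(\Omega)=\lambda_0$.

**Setting (c), attainment.** Let $R$ be admissible with mass $\lambda_0$, and let $R^0,R^1$ be its two labelled parts. Units drawn from $R^1$ keep the same treatment and outcome under both instrument values. Couple $\nu_0-R^1$ to $R^0$ by the quantile construction. Units in $\nu_1-R^0-R^1$ are selected only when $z=1$, and the rest are never selected.

Admissibility says that
$$R^0(A\le b)\le(\nu_0-R^1)(A<b).$$
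So the coupling is monotone. A tie at $b$ requires equality in this display, and occurs at just one quantile level. Ties at the countably many atoms of the treatment marginal of $\nu_0+\nu_1$ thus have probability zero. For a discrete treatment, exclusion holds and we are done.

A tie at a non-atom requires $R(A\le b)=\nu_0(A\le b)$. Call such a non-atom a *contact point* of $R$. Exclusion holds if $R^0$ gives no mass to contact points.

Let $R_\circ$ be the highest-ranked part of $N$ of mass $\lambda_0$. It is admissible by the proof of Lemma 1, and
$$R_\circ(A\le b)=\{\lambda_0-\nu_1(A>b)\}_+.$$
Replace $R$ by $(1-\eta)R+\eta R_\circ$. Every admissible measure has mass at most $\nu_0(A\le b)$ on $\{A\le b\}$. So a contact point of the mixture is also one of $R_\circ$, and it satisfies either $\nu_0(A\le b)=0$ or $F_0(b)=F_1(b)$.

The mixture gives no mass to points of the first kind. For the second kind, apply Lemma 2 to $(A^0,A^1)$ under any law compatible with $\mathcal M_1$. Almost every unit with $A^1$ at such a non-atom has $A^0=A^1$, and hence $Y^0=Y^1$. Thus $\nu_1\le\nu_0$ on these points, and $(\nu_1-\nu_0)_+$ gives them no mass. The mixture therefore arises from a compatible law. Taking $R$ from Lemma 1 completes the proof. ∎

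### 7.3 Proof of Theorem 2

For $Q$ of mass $\lambda_0$,
$$\int g\,dQ=\int_0^\infty Q(g>v)\,dv-\int_{-\infty}^0\{\lambda_0-Q(g>v)\}\,dv.$$
By Theorem 1, $h(g)$ is the supremum of $\mathbb E\int g\,d(Q-\nu_0)$ over compatible laws. In the approximate cases, let $\eta\to0$ and use $Q'\le\nu_K$.

Mixtures of compatible laws are compatible. So the identified set for $(\alpha,\tau)$ is bounded and convex, with support function $h(ua+wy)$. This gives $\mathcal R$.

If $\alpha_u>0$, the part of the set with $\alpha>0$ is convex and dense in the whole set. Its image under $\tau/\alpha$ is an interval. That interval lies in $(-\infty,t]$ exactly when $\tau-t\alpha\le0$ on the whole set, that is, when $H(t)\le0$. The lower endpoint is symmetric.

The function $H$ is Lipschitz, with slopes at most $-\alpha_\ell$. If $\alpha_\ell>0$, it has a unique root, and a law generating $Q_{y-\psi_ua}$ has $\psi=\psi_u$. ∎

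### 7.4 Proof of Corollary 1

Monotonicity and exclusion give $\nu_0\le\nu_1$ on $\{A=1\}$. The infimum in (3) is attained at $b=0$ or $b=1$, which gives the formula for $\rho$. The extremal measure thus consists of $\nu_0$ on $\{A=1\}$, together with the mass $\theta$ of $M$ on which $g$ is largest.

For binary $Y$, we have $M(0,y)=p_y-f_y$ and $M(1,y)=r_y$. Filling the untreated cells first gives $\alpha_\ell$, and filling the treated cells first gives $\alpha_u$.

Take $g=y-ta$ with $|t|\le1$. The cells with $y=1$ are filled first, so the conditional contribution to $\tau$ is
$$\theta\wedge(p_1-f_1+r_1)-p_1=p_0\wedge(r_1-f_1).$$
For $t\in[0,1]$, the order is $(0,1),(1,1),(0,0),(1,0)$. The treated mass taken from $M$ is
$$r_1\wedge(p_0+f_1)+(f_0+f_1-r_1)_+ .$$
For $t\in[-1,0]$, the order is $(1,1),(0,1),(1,0),(0,0)$. The treated mass taken is
$$\theta\wedge r_1+r_0\wedge(p_0+f_1-r_1)_+ .$$
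These two expressions equal the integrands of $\alpha^-$ and $\alpha^+$. Hence $H(t)=\tau_u-t\alpha^-$ on $[0,1]$, and $H(t)=\tau_u-t\alpha^+$ on $[-1,0]$. Since $|\tau|\le\alpha$, the bound $\psi_u$ is the least $t\in[-1,1]$ with $H(t)\le0$. This is the stated formula.

The order of the four cells under $ua+wy$ changes only at $u=0$, $w=0$ and $u=\pm w$. This gives the polygon in Section 3.2. ∎

### 7.5 Proof of Proposition 2

Take no covariates. Let each $\nu_z$ put mass $1/4$ on each listed point.

| $z$ | points $(a,y)$ |
|---|---|
| 0 | $(1,0),\ (2,0)$ |
| 1 | $(1,0),\ (1,1),\ (2,0)$ |
| 2 | $(1,0),\ (2,0),\ (2,1)$ |
| 3 | $(1,0),\ (2,0),\ (2,1),\ (3,0)$ |

At the first step, no selected unit moves up, because $\nu_z(A\ge2)$ is unchanged. At the second step, nobody enters selection, so all units at $(1,0)$ stay and those at $(1,1)$ move to $(2,1)$. Thus at $z=2$ the always-selected occupy exactly $(1,0)$ and $(2,0)$.

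Let $B=\{(2,1)\}$ and $B'=\{(2,1),(1,0),(3,0)\}$. At the last step, the moves
$$\text{unselected}\to(1,0),\qquad(1,0)\to(2,1),\qquad(2,1)\to(3,0)$$
give the maximal value $Q(B)=1/4$. The moves
$$\text{unselected}\to(2,0),\qquad(2,0)\to(3,0)$$
give the maximal value $Q(B')=1/2$.

The first maximum forces all previous occupants of $(2,1)$ to move to level 3. The second forces all previous occupants of $(2,0)$ to do so. Together they need mass $1/2$ at level 3, where there is only $1/4$. ∎

### 7.6 Proof of Theorem 3

**Duality.** For measurable $w(x,a,y)\in[0,1]$ and $q\in\mathcal Q$, consider
$$\mathbb E\Big[\int w\,(y-ta-q)\,d\nu_1-\int(y-ta-q)\,d\nu_0\Big].$$
Its supremum over $w$ is $J(t,q)$.

Test against $q=\pm1_E(x)$ and $q=1_E(x)1(a\le b)$, for measurable sets $E$. The infimum over $q$ is then seen to be $-\infty$ unless $Q=w\nu_1$ has mass $\lambda_0$ and $Q(A\le b)\le L_0(b)$ for all $b$. For $K=1$, these are equivalent to the conditions of Proposition 1. When they hold, the infimum is $\mathbb E\int(y-ta)\,d(Q-\nu_0)$.

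The expression is affine and continuous in each argument, and the set of $w$ is convex and weak-$*$ compact. Sion's (1958) minimax theorem therefore allows the supremum and infimum to be interchanged, proving (4). The argument also shows that $\inf_qJ(t,q)>-\infty$ implies compatibility with $\mathcal M_0$.

**Quadratic growth.** Write $\psi$ for $\psi_u$. Continuity of $H$ gives $J(\psi,q^*)=H(\psi)=0$. With $d(a,v,x)=p_0(a\mid x)-G(a,v+\psi a\mid x)$,
$$J(\psi,q)=\mathbb E\int\!\!\int_{q^*}^{q}d(a,v,X)\,dv\,m(da).$$
Since $\mathcal Q$ is convex, the first-order term at $q^*$ is nonnegative. Also $\partial_vd=p_1\ge0$, and $\partial_vd\ge c$ within distance $c$ of $q^*$. With $u=q-q^*$, it follows that
$$J(\psi,q)\ge\frac c2\,\mathbb E\int|u|\,(|u|\wedge c)\,dm.\tag{6}$$
For $|q|\le\bar q$, the right side is at least a constant times $\|q-q^*\|^2$.

**Error in the threshold.** Let $\hat d=\hat p_0-\hat G(a,v+\hat ta\mid x)$. Because $p_1\le C$, we have $\|\sup_v|\hat d-d|\|\lesssim\delta_n$. By the definition of $\hat q$, $\int\!\int_{q^*}^{\hat q}\hat d\,dv\,dm\le0$ for each $x$. Cauchy–Schwarz and (6) give
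$$\|\hat q-q^*\|^2\lesssim J(\psi,\hat q)\lesssim\delta_n\|\hat q-q^*\|.$$
Therefore
$$\|\hat q-q^*\|\lesssim\delta_n,\qquad 0\le J(\psi,\hat q)\lesssim\delta_n^2.\tag{7}$$

**Expansion.** Condition on the training sample. Let $\hat T_0=S(Y-\psi A-\hat q)$, $\hat T_1=W\hat T_0$ and $\hat\varphi=\hat\phi_1(\hat T_1)-\hat\phi_0(\hat T_0)$, using the corresponding linear combinations of the fitted regressions. Then $\hat\psi_u-\psi=\mathbb P_n\hat\varphi/D_n$, where $D_n$ is the denominator of $\hat\psi_u$.

For a regression $\mu=\mathbb E(T\mid X,Z=z)$ with estimate $\hat\mu$, iterated expectation gives
$$\mathbb E\hat\phi_z(T)-\mathbb E\mu=\mathbb E\{(\pi_z/\hat\pi_z-1)(\mu-\hat\mu)\}.$$
The variables $\hat T_1$ and $(\hat T_0)_+$ differ only when $|Y-\psi A-\hat q|\le|\hat t-\psi|$, and then by at most $|\hat t-\psi|$. Since $p_1$ is bounded, (7) yields
$$\mathbb E\hat\varphi=J(\psi,\hat q)+O(|\hat t-\psi|^2+\zeta_n\|\hat\pi-\pi\|)=O(\delta_n^2+\zeta_n\|\hat\pi-\pi\|).$$

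Each $\hat T_z$ differs from its counterpart in $\varphi$ by at most $|\hat q-q^*|+|\hat t-\psi|$. Condition 1, (7) and consistency of the nuisance estimates then give $\|\hat\varphi-\varphi\|=o_{\mathbb P}(1)$. By Chebyshev's inequality, $(\mathbb P_n-\mathbb P)(\hat\varphi-\varphi)=o_{\mathbb P}(n^{-1/2})$. Also $\mathbb E\varphi=J(\psi,q^*)=0$.

Finally, the expected $\nu_1$-mass on which $W$ differs from $1(y-\psi a>q^*)$ is $O(\delta_n)$. Hence $D_n=\alpha^*+o_{\mathbb P}(1)$, and the expansion follows.

**Efficiency.** Let $d\mathbb P_\eta=(1+\eta s)\,d\mathbb P$, where $s$ is bounded with mean zero, and put $\epsilon=|\eta|+|t-\psi|$. Replacing $(\mathbb P,\psi)$ by $(\mathbb P_\eta,t)$ changes the integrand $d$ by $O(\epsilon)$ uniformly, including the change in the covariate density. By (6), for small $\epsilon$ and every $q\in\mathcal Q$,
$$J_\eta(t,q)-J_\eta(t,q^*)\ge\mathbb E\int\Big\{\frac c2|u|(|u|\wedge c)-C'\epsilon|u|\Big\}\,dm\ge-C''\epsilon^2.$$
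So $\mathbb P_\eta$ is compatible with $\mathcal M_0$, and $H_\eta(t)=J_\eta(t,q^*)+O(\epsilon^2)$.

With $q^*$ fixed, $J_\eta(t,q^*)$ is a difference of two covariate-adjusted means. Its derivative in $t$ is Lipschitz because $p_1$ is bounded. Differentiating in $\eta$ and $t$ gives
$$H_\eta(t)=\eta\,\mathbb E(\varphi s)-\alpha^*(t-\psi)+O(\epsilon^2).$$
Since $H_\eta$ is nonincreasing, $\psi_u(\mathbb P_\eta)=\psi+\eta\,\mathbb E(\varphi s)/\alpha^*+O(\eta^2)$. The bounded scores are dense among all mean-zero square-integrable functions, so $\varphi/\alpha^*$ is the efficient influence function. ∎

### 7.7 Proof of Proposition 3

Since $\alpha_\ell>0$, $\psi_u$ is finite. Write $g=y-\psi_ua$. By hypotheses 1 and 2 and Chebyshev's inequality, there is a constant $b$ such that, uniformly in $(a,x)$:

- $G(a,v+\psi_ua\mid x)\le p_0(a\mid x)$ for $v\ge b$;
- the probability under $\nu_1$ that $g\le-b$, given $A=a$, is at most $c$.

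The first property shows that replacing $q$ by $q\wedge b$ does not increase $J(\psi_u,q)$. For truncation from below,
$$J(\psi_u,q\vee(-b))-J(\psi_u,q)=\mathbb E\int_{-\infty}^{-b}\{\nu_0(q\le v)-\nu_1(q\le v,\ g>v)\}\,dv.$$
Each set $\{q\le v\}$ is an upper interval of treatments. By the second property and hypothesis 3,
$$\nu_1(q\le v,\ g>v)\ge(1-c)\,\nu_1(q\le v)\ge\nu_0(q\le v).$$
So this truncation does not increase $J$ either.

The set $\{q\in\mathcal Q:|q|\le b\}$ is closed, bounded and convex in $L_2(\mathbb P_X\times m)$, and $J$ is convex and continuous on it. A bounded minimizer $q^*$ therefore exists. Hypothesis 2 gives the density bound near its threshold.

Finally, take directional derivatives at $q^*$ along $\pm1_E(x)$ and $1_E(x)1(a\le a')$. They show that $Q^*=1(g>q^*)\,\nu_1$ has mass $\lambda_0$ and satisfies $Q^*(A\le a')\le L_0(a')$ for all $a'$. By Proposition 1, $Q^*$ arises from a compatible law. Hence $\alpha^*\ge\alpha_\ell>0$. ∎
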